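\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\off}{\mathrm{off}}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}
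\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}

\title{Optimal linear rates in optimal storage for\\ strictly complementary semidefinite programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a first-order method that solves any semidefinite program (SDP) with a strictly complementary solution of rank at most $r$ in storage $O(m+nr)$. The only structural information it receives is $r$. With probability $1-\delta$, it finds an $\epsilon$-accurate primal--dual pair after
$O(\sqrt{\kappa\chi}\log(1/\epsilon))+\Theta_*^{O(1)}\log(n/\delta)$
block matrix--vector products. Here $\kappa$, $\chi$ and $\Theta_*$ are condition numbers with no explicit dependence on the dimensions. By comparison, the guarantee for the CertSDP method of Wang and K{\i}l{\i}n\c{c}-Karzan is of order $1/\epsilon$, and it requires a known block of the solution and known regularity parameters. We prove lower bounds for all randomized algorithms: the leading term is optimal up to a constant, the additive term must be polynomial in $\Theta_*$, and strict complementarity cannot be dropped. We also determine the optimal complexity under the hypotheses of CertSDP.
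\end{abstract}

\section{Introduction}

Semidefinite programs (SDPs) from signal recovery, clustering and quadratic optimization often have solutions of very low rank. An $n\times n$ solution of rank $k$, together with its $m$ multipliers, can be written down with $O(m+nk)$ numbers. A first-order method (FOM) that works within this much memory is called \emph{storage-optimal}~\cite{DYCTU}.

Wang and K{\i}l{\i}n\c{c}-Karzan~\cite{WK} designed such a method, CertSDP, for \emph{exact QMP-like SDPs}. These are strictly complementary SDPs in which a positive definite $k\times k$ block of the solution is known in advance, as in relaxations of quadratic matrix programs (QMPs). Their main result \cite[Theorem 6]{WK} takes five regularity parameters and a convergent sequence of dual estimates as input. It reaches accuracy $\epsilon$ in $O(1/\epsilon)$ inner iterations, each of which costs a few block matrix--vector products. They ask whether the known block and the known parameters are needed \cite[Section 6]{WK}.

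We show that neither is needed, and that the number of products can be reduced to $O(\log(1/\epsilon))$ with the best possible dependence on the conditioning.

\subsection{Problem setup and assumptions}

Let $\cA(Y)=(\ip{M_i,Y})_{i\in[m]}$ and $M(\gamma)=M_\obj+\cA^*\gamma$. We study the pair
\begin{equation}\tag{SDP}\label{sdp}
\inf_{Y\in\Sym^n}\{\ip{M_\obj,Y}:\ \cA(Y)+d=0,\ Y\succeq0\}\ \ge\ \sup_{\gamma\in\R^m}\{d^\top\gamma:\ M(\gamma)\succeq0\}.
\end{equation}

\begin{assumption}\label{as:sc}
The two problems attain a common value $\Opt$ at some $Y^*$ and $\gamma^*$ with $\rank Y^*=k$ and $\rank M(\gamma^*)=n-k$. An integer $r$ with $1\le k\le r<n$ is known.
\end{assumption}

We do not assume that either solution is unique, or that Slater's condition holds. The vector $d$ is given, and the matrices are accessed through an oracle. One \emph{call} takes $\gamma\in\R^m$ and $F,F'\in\R^{n\times(r+1)}$, and returns $M(\gamma)F$ and $\cA(FF'^\top+F'F^\top)$. Arithmetic is exact and includes eigendecompositions of order at most $r+1$.

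\begin{definition}
A matrix $Y\succeq0$ is \emph{$\epsilon$-feasible} if $\norm{\cA(Y)+d}\le\epsilon$, and \emph{$\epsilon$-optimal} if $\ip{M_\obj,Y}\le\Opt+\epsilon$. A pair $(Y,\gamma)$ is \emph{$\epsilon$-KKT} if $Y$ is $\epsilon$-feasible, $M(\gamma)\succeq-\epsilon I$, and $|\ip{M_\obj,Y}-d^\top\gamma|\le\epsilon$.
\end{definition}

We will often use the identity
\begin{equation}\label{eq:gap}
\Opt-d^\top\gamma=\ip{M(\gamma),Y^*}\qquad(\gamma\in\R^m).
\end{equation}
It shows that the matrix in an $\epsilon$-KKT pair is $(1+\tr Y^*)\epsilon$-optimal.

Put $V=\range Y^*$, and let $\Pi_V$ be the orthogonal projector onto $V$. The tangent space to the rank-$k$ matrices at $Y^*$ is $\cT=\{D\in\Sym^n:D_{V^\perp}=0\}$, where $D_{V^\perp}$ is the compression of $D$ to $V^\perp$. For $D\in\cT$ write $D^\off=D-\Pi_VD\Pi_V$. Let $\cK=\{D\in\Sym^n:\range D\subseteq V,\ \cA(D)=0\}$.

\begin{definition}\label{def:param}
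\emph{Regularity parameters} for $(Y^*,\gamma^*)$ are any positive numbers such that
\begin{itemize}[nosep]
\item the nonzero eigenvalues of $Y^*$ lie in $[\mu_p,L_p]$, and those of $M(\gamma^*)$ lie in $[\mu_d,L_d]$;
\item $\sigma\le\bar\sigma$, and the nonzero singular values of $\cA|_\cT$ lie in $[\sigma,\bar\sigma]$;
\item $\theta\le1$, and $\theta\dist(D,\cK)\le\norm{D^\off}_F$ for all $D\in\cT\cap\ker\cA$;
\item $\norm{\cA^*\gamma}_2\le\rho\norm\gamma$ for all $\gamma$, or equivalently $\norm{\cA(Y)}\le\rho\norm Y_*$ for all $Y$.
\end{itemize}
We set
\[
\kappa=\frac{L_pL_d}{\mu_p\mu_d\theta^2},\qquad \chi=\frac{\bar\sigma^2}{\sigma^2},\qquad
\Theta_*=\max\Big\{2,r,\rho,\norm{\gamma^*},L_p,L_d,\bar\sigma,\frac1{\mu_p},\frac1{\mu_d},\frac1\sigma,\frac1\theta\Big\}.
\]
\end{definition}

This definition is not an extra hypothesis. In particular $\theta$ exists because $\cK$ is the kernel of $D\mapsto D^\off$ on $\cT\cap\ker\cA$. Along the rank-$k$ matrices, $\kappa$ measures the conditioning of the objective and $\chi$ that of the constraints.

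\subsection{Overview and outline of the paper}

\begin{itemize}
\item In Section~\ref{sec:reform}, we reformulate \eqref{sdp} as a convex minimax problem in $O(m+nk)$ variables. The block that is fixed in \cite{WK} becomes a variable, and convexity survives because a Schur complement is jointly convex. Theorem~\ref{thm:reg} gives the growth constants of this problem near a checkable certificate.

\item In Section~\ref{sec:alg}, we solve such problems by an augmented Lagrangian method with shrinking trust regions. It is accelerated in both $\kappa$ and $\chi$, and it finds its own parameters.

\item In Section~\ref{sec:solve}, we construct certificates and prove the main result, Theorem~\ref{thm:main}. Under Assumption~\ref{as:sc} alone, an $\epsilon$-KKT pair can be found in storage $O(m+nr)$ with
\[
O\big(\sqrt{\kappa\chi}\,\log(1/\epsilon)\big)+\Theta_*^{O(1)}\log(n/\delta)\quad\text{calls}.
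\]
The parameters of \cite{WK} do not control $\chi$, so we also revisit that setting. There the bound of \cite{WK} is $O(\hat\kappa^{7/4}\Lambda)$ per dual estimate tried, where $\hat\kappa$ is a condition number and $\Lambda$ is proportional to $1/\epsilon$. Theorem~\ref{thm:qmp} replaces it by $O(\sqrt{\hat\kappa}\log(2\Lambda)+\sqrt\Lambda)$ under the same hypotheses.

\item In Section~\ref{sec:lower}, we prove that the leading term of Theorem~\ref{thm:main} and the bound of Theorem~\ref{thm:qmp} are optimal, even for randomized algorithms with unlimited memory. We also show that neither the additive term nor strict complementarity can be removed.

\item Section~\ref{sec:concl} states what remains open.
\end{itemize}

\subsection{Related work}

\paragraph{Low-storage FOMs.}
The global bounds in \cite{DYCTU,YTFUC,WK} are polynomial in $1/\epsilon$. Ding and Grimmer~\cite{DG} prove linear convergence of a spectral bundle method under strict complementarity, provided that the number of eigenvectors computed is at least the corank of every optimal slack. They count iterations, each of which solves an eigenproblem and a small quadratic SDP, and they save storage by sketching. Liu et al.~\cite{LHXGY} replace the small SDP by a quadratic program and obtain local linear convergence when the primal solution is unique. Ding, Lu and Yang~\cite{DLY} prove local linear convergence of gradient descent on factored augmented Lagrangian subproblems, again with a unique primal solution. Our search for certificates adapts the penalized dual and the eigenspace compression of \cite{DYCTU}. Its penalty on a sum of smallest eigenvalues was used for $k=1$ in the experiments of \cite[Appendix C]{WK}.

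\paragraph{Linear rates under strict complementarity.}
Local linear rates are known for ADMM~\cite{KJY} and for PDHG~\cite{Jiang}. Ding and Yang~\cite{DY} obtain a global linear rate from the existence of a strictly complementary pair alone. All three methods store and diagonalize $n\times n$ matrices. Our growth estimates are quantitative relatives of the error bounds in \cite{Sturm,DU,Ding}. We know of no earlier result that gives a global linear rate in matrix--vector products, in storage $O(m+nr)$, under Assumption~\ref{as:sc} alone.

\paragraph{Optimal rates for constrained problems.}
For strongly convex minimization under affine constraints, the rate $\sqrt{\kappa\chi}\log(1/\epsilon)$ and the matching hard instances come from Scaman et al.~\cite{SBBLM} and Salim et al.~\cite{SCKR}. The lower bound $\epsilon^{-1/2}$ is due to Ouyang and Xu~\cite{OX}, and nearly matching augmented Lagrangian bounds are in \cite{Xu}. We embed instances of these types in SDPs. Our passage to randomized algorithms is a variant of the block Krylov reduction of Chewi et al.~\cite{CDLLN}; see also \cite{DEM}.

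\subsection{Notation}

Eigenvalues are ordered $\lambda_1\le\dots\le\lambda_n$, and $[t]_+=\max\{t,0\}$. Distances between matrices use the Frobenius norm, and $\norm\cdot_*$ is the nuclear norm. We write $\Ball(x,R)$ for a closed ball and $\nabla_2q$ for the gradient in the second argument. A function is $\ell$-smooth if its gradient is $\ell$-Lipschitz.

Throughout, $\Theta\ge\max\{2,r\}$ is a power of two, which the algorithm uses as a guess for $\Theta_*$. We write $a\lesssim b$ if $a\le\Theta^Cb$ for an absolute constant $C$. Four absolute exponents $c_1,\dots,c_4$ will be fixed in that order. In the argument that fixes $c_i$, the constants hidden in $\lesssim$ do not depend on $c_i$.

\section{Convex reformulations of strictly complementary SDPs}\label{sec:reform}

\subsection{Definitions and problem setup}

We first name the property that our algorithm needs.

\begin{definition}\label{def:regular}
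Let $\cB_p=\Ball(x_0,\varrho)$ in a Euclidean space and $\cB_d=\Ball(\gamma_0,\varrho)\subseteq\R^m$. Let $q(\gamma,x)=f(x)+\gamma^\top h(x)$ with $f$ and $h$ continuously differentiable. Given $0<\alpha\le\ell$ and $0<\sigma\le\beta$, we call $q$ \emph{$(\alpha,\ell,\sigma,\beta)$-regular} if there are a number $q^*$ and affine subspaces $\cX$ and $\Gamma$, meeting $\cB_p$ and $\cB_d$ respectively, with the following properties. For all $x\in\cB_p$, $\gamma\in\cB_d$, $\bar x\in\cX\cap\cB_p$ and $\bar\gamma\in\Gamma\cap\cB_d$:
\begin{enumerate}[label=(R\arabic*),nosep]
\item $q(\gamma,\cdot)$ is convex and $\ell$-smooth on $\cB_p$, and $\norm{h'(x)}\le\beta$;
\item $h(\bar x)=0$, $f(\bar x)=q^*$, and $\nabla_2q(\bar\gamma,\bar x)=0$;
\item every $b$ orthogonal to $\Gamma-\Gamma$ equals $h'(\bar x)w$ for some $w$ with $\norm w\le\norm b/\sigma$;
\item $\alpha\dist(x,\cX)^2\le q(\bar\gamma,x)-q^*+(\ell/\sigma^2)\norm{h(x)}^2$.
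\end{enumerate}
\end{definition}

Regularity persists when $\alpha,\sigma$ are decreased or $\ell,\beta$ are increased. By (R1) and (R2),
\begin{equation}\label{eq:basic}
q(\bar\gamma,x)\ge q^*,\qquad q(\gamma,\bar x)=q^*,\qquad \nabla_2q(\gamma,\bar x)=h'(\bar x)^*(\gamma-\bar\gamma).
\end{equation}

The certificate of \cite{WK} is a set of multipliers. Ours also records a subspace and a small primal matrix.

\begin{definition}\label{def:cert}
Let $\hat\mu_p\le\hat L_p$ and $\hat\mu_d\le\hat L_d$ lie in $[1/\Theta,\Theta]$. Let $U\in\R^{n\times j}$ have orthonormal columns, with $1\le j\le r$, and put $W=(\range U)^\perp$. A triple $(U,Z_0,\gamma_0)$ with $\norm{\gamma_0}\le\Theta$ is a \emph{$\tau$-certificate} with these bounds if
\begin{enumerate}[label=(C\arabic*),nosep]
\item $\frac12\hat\mu_pI\preceq Z_0\preceq\hat L_pI$;
\item $\frac14\hat\mu_dI\preceq M(\gamma_0)_W\preceq3\hat L_dI$;
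\item $\norm{\cA(UZ_0U^\top)+d}+\norm{M(\gamma_0)U}_F\le\tau$.
\end{enumerate}
\end{definition}

\subsection{A convex parameterization of low-rank matrices}

Fix $U$ and $W$ as above, and let $\cT_U=\{D\in\Sym^n:D_W=0\}$. Each $D\in\cT_U$ can be written uniquely as $UZU^\top+XU^\top+UX^\top$ with $Z\in\Sym^j$ and $U^\top X=0$. Then $\norm D_F^2=\norm Z_F^2+2\norm X_F^2$. When $Z\succ0$, put $K=XZ^{-1}$ and $B=U+K$, and define
\begin{gather*}
Y(D)=D+XZ^{-1}X^\top=BZB^\top,\\
h(D)=\cA(Y(D))+d,\qquad q(\gamma,D)=\ip{M_\obj,Y(D)}+\gamma^\top h(D).
\end{gather*}
The next lemma rests on the classical convexity of matrix-fractional functions \cite[Section 3.1.7]{BV}. A direction $\dot D\in\cT_U$ has blocks $\dot X$ and $\dot Z$.

\begin{lemma}\label{lem:chart}
Suppose $Z\succ0$.
\begin{enumerate}[label=(\alph*),nosep]
\item $Y(D)$ is the only symmetric matrix of rank at most $j$ whose orthogonal projection onto $\cT_U$ is $D$.
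\item $Y'(D)\dot D=\dot D+\dot XK^\top+K\dot X^\top-K\dot ZK^\top$. This map is a bijection from $\cT_U$ onto $\cT_B=\{\Delta:\Delta_{(\range B)^\perp}=0\}$, and its inverse is the orthogonal projection onto $\cT_U$.
\item The second derivative of $q(\gamma,\cdot)$ along $\dot D$ is $2\tr(Z^{-1}E^\top M(\gamma)E)$, where $E=\dot X-K\dot Z$. Hence $q(\gamma,\cdot)$ is convex on $\{Z\succ0\}$ whenever $M(\gamma)_W\succeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A matrix with projection $D$ and $W$-block $S$ has rank $j+\rank(S-XZ^{-1}X^\top)$. This gives (a).

The formula in (b) follows by differentiation. Its last three terms are orthogonal to $\cT_U$, so the projection is a left inverse. The form $Y(D)=BZB^\top$ shows that the image lies in $\cT_B$, which has the same dimension as $\cT_U$.

Finally, $\dot K=EZ^{-1}$, so the second derivative of $Y$ is $2EZ^{-1}E^\top$. The columns of $E$ lie in $W$, which gives (c).
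\end{proof}

Both $h(D)$ and $\nabla_2q(\gamma,D)$ can be computed from $M(\gamma)B$ and $\cA(BZB^\top)$. This takes $O(1)$ calls and storage $O(m+nj)$.

\begin{remark}
Lemma~\ref{lem:chart} extends \cite[Theorem 1]{WK} to an unknown block. Suppose $j=k$, a compact set $\cU$ contains $\Ball(\gamma^*,s)$, and $M(\gamma)_W\succ0$ on $\cU$. Then $\max_{\gamma\in\cU}q(\gamma,D)$ is convex in $D$ and is at least $\Opt+s\norm{h(D)}$. It equals $\Opt$ exactly when $Y(D)$ solves \eqref{sdp}. Since $V\cap W=\{0\}$, every solution of rank $k$ arises in this way.
\end{remark}

\subsection{Regularity of the reformulation}

We use the following error bound, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:primal}
If $Y\succeq0$ and $t=\tr Y_{V^\perp}$, then
\[
\dist(Y,Y^*+\cK)\le\frac{\sqrt{2t\norm Y_2}}\theta+\frac{2\norm{\cA(Y)+d}}{\sigma\theta}+\Big(1+\frac{2\rho}{\sigma\theta}\Big)t.
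\]
\end{lemma}

\begin{theorem}\label{thm:reg}
There are absolute constants $c_1\ge3$ and $c_2\ge c_1+205$ with the following property. Put $\varrho=\Theta^{-c_1}$ and $\tau=\Theta^{-c_2}$. Suppose Assumption~\ref{as:sc} holds, $\Theta\ge\Theta_*$, and $(U,Z_0,\gamma_0)$ is a $\tau$-certificate. Let $D_0=UZ_0U^\top$, $\cB_p=\Ball(D_0,\varrho)\subseteq\cT_U$ and $\cB_d=\Ball(\gamma_0,\varrho)$. Then $j=k$,
\begin{equation}\label{eq:MW}
\tfrac18\hat\mu_dI\preceq M(\gamma)_W\preceq4\hat L_dI\qquad(\gamma\in\cB_d),
\end{equation}
and $q$ is $(\alpha,\ell,\sigma,\beta)$-regular on these balls with
\[
\alpha=\frac{\hat\mu_d\theta^2}{144\hat L_p},\qquad\ell=\frac{32\hat L_d}{\hat\mu_p},\qquad\beta=2\bar\sigma.
\]
\end{theorem}

\begin{proof}
Since $\varrho\le1/(4\Theta)$, condition (C1) alone gives, on $\cB_p$,
\begin{equation}\label{eq:ball}
Z\succeq\tfrac14\hat\mu_pI,\qquad\norm K_F\lesssim\varrho,\qquad\norm{Y(D)-D_0}_F\le2\varrho.
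\end{equation}
Condition (C2) gives \eqref{eq:MW} once $\rho\varrho\le1/(8\Theta)$.

Let $\Gamma=\{\gamma:M(\gamma)\Pi_V=0\}$. This set is $\gamma^*+\cA(\cT)^\perp$. Let $\cX$ be the projection of $Y^*+\cK$ onto $\cT_U$, and let $q^*=\Opt$. Step 1 below fixes $c_2$ for any given $c_1$. The remaining steps use only its conclusion \eqref{eq:near}, and they fix $c_1$.

\emph{Step 1: the certificate is close to a solution.}
Write $M=M(\gamma_0)$, and note that $\norm M_2\le L_d+\rho\norm{\gamma_0-\gamma^*}\lesssim1$. By (C3), $M$ is within $2\tau$ of $\Pi_WM\Pi_W\succeq0$ in spectral norm. Thus $M+2\tau I\succeq0$. Expanding $\ip{M(\gamma^*)-M,D_0-Y^*}$ gives
\[
\ip{M(\gamma^*),D_0}+\ip{M,Y^*}=\ip{M,D_0}+(\gamma^*-\gamma_0)^\top h(D_0)\lesssim\tau.
\]
So the nonnegative numbers $\ip{M(\gamma^*),D_0}$ and $\ip{M+2\tau I,Y^*}$ are both $\lesssim\tau$.

The first bound gives $\tr(D_0)_{V^\perp}\lesssim\tau$. Lemma~\ref{lem:primal} then gives $\dist(D_0,Y^*+\cK)\lesssim\sqrt\tau$. For $S\succeq0$ we have $\norm{S\Pi_V}_F^2\le\norm S_2\tr(\Pi_VS)$, so the second bound gives $\norm{M\Pi_V}_F\lesssim\sqrt\tau$. The projections of $M$ and $\cA^*(\gamma_0-\gamma^*)$ onto $\cT$ agree, so $\dist(\gamma_0,\Gamma)\le\sqrt2\norm{M\Pi_V}_F/\sigma\lesssim\sqrt\tau$. For large $c_2$ we conclude that
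\begin{equation}\label{eq:near}
\dist(D_0,Y^*+\cK)\le\varrho,\qquad\dist(\gamma_0,\Gamma)\le\varrho.
\end{equation}
In particular, $\cX$ meets $\cB_p$ and $\Gamma$ meets $\cB_d$.

\emph{Step 2: the rank.}
By \eqref{eq:near}, $\norm{\Pi_{V^\perp}UZ_0}_F\le\varrho$. Hence $\norm{\Pi_{V^\perp}U}_F\le2\Theta\varrho<1$, which forces $j\le k$. For $\bar\gamma\in\Gamma\cap\cB_d$, the matrix $M(\bar\gamma)$ annihilates $V$ and is positive definite on $W$. So $V\cap W=\{0\}$, and $j=k$. By \eqref{eq:MW} and the Courant--Fischer theorem,
\begin{equation}\label{eq:Mbar}
M(\bar\gamma)\succeq\tfrac18\hat\mu_d\Pi_{V^\perp}.
\end{equation}
Also $d^\top\bar\gamma=\Opt$ by \eqref{eq:gap}.

\emph{Step 3: (R1).}
For large $c_1$ we have $\norm K_2\le1/2$, and so $\norm E_F\le\norm{\dot D}_F$. Lemma~\ref{lem:chart}(c), \eqref{eq:MW} and \eqref{eq:ball} then give convexity and $\ell$-smoothness.

Write $\dot D=UF^\top+FU^\top$ with $F=\dot X+U\dot Z/2$, so that $\norm F_F\le\norm{\dot D}_F$. Let $\dot D_1=\Pi_VUF^\top+FU^\top\Pi_V\in\cT$. By Step 2 and Lemma~\ref{lem:chart}(b), both $\dot D-\dot D_1$ and $Y'(D)\dot D-\dot D_1$ have nuclear norm $\lesssim\varrho\norm{\dot D}_F$. Therefore, for large $c_1$,
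\[
\norm{h'(D)\dot D}\le\bar\sigma\norm{\dot D_1}_F+\rho\norm{Y'(D)\dot D-\dot D_1}_*\le2\bar\sigma\norm{\dot D}_F.
\]

\emph{Step 4: (R2) and (R3).}
Let $\bar D\in\cX\cap\cB_p$. Matrices in $Y^*+\cK$ have rank at most $k$, so Lemma~\ref{lem:chart}(a) gives $Y(\bar D)\in Y^*+\cK$. Thus $Y(\bar D)$ is feasible and has range $V$, so it is optimal. By Lemma~\ref{lem:chart}(b), $Y'(\bar D)$ has image $\cT$. This image is orthogonal to $M(\bar\gamma)$, which proves (R2).

Any $b\in\cA(\cT)$ equals $\cA(\Delta)$ for some $\Delta\in\cT$ with $\norm\Delta_F\le\norm b/\sigma$. The projection $w$ of $\Delta$ onto $\cT_U$ satisfies $h'(\bar D)w=b$. This proves (R3).

\emph{Step 5: (R4).}
Let $D\in\cB_p$ and $t=\tr Y(D)_{V^\perp}$. By \eqref{eq:ball} and \eqref{eq:near}, $t\lesssim\varrho$ and $\norm{Y(D)}_2\le2\hat L_p$. For large $c_1$, the last term in Lemma~\ref{lem:primal} is at most $(\hat L_pt)^{1/2}/\theta$. Projection onto $\cT_U$ is a contraction, so
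\[
\dist(D,\cX)^2\le\Big(\frac{3(\hat L_pt)^{1/2}}\theta+\frac{2\norm{h(D)}}{\sigma\theta}\Big)^2\le\frac{18\hat L_pt}{\theta^2}+\frac{8\norm{h(D)}^2}{\sigma^2\theta^2}.
\]
By \eqref{eq:Mbar}, $q(\bar\gamma,D)-\Opt=\ip{M(\bar\gamma),Y(D)}\ge\hat\mu_dt/8$. Multiply the display by $\alpha$ and use $8\alpha/\theta^2\le\ell$ to obtain (R4).
\end{proof}

\section{Algorithms for regular minimax problems}\label{sec:alg}

In this section $q$ is an arbitrary function of the form in Definition~\ref{def:regular}. We use two standard facts.

The first concerns accelerated gradient descent (AGD) in the form of \cite[Algorithm 1]{Tseng}. Let $P$ be convex and $L$-smooth on a ball $\mathcal D$, and let $x\in\mathcal D$. Then $N$ steps from $x$ produce $x^+\in\mathcal D$ with
\begin{equation}\label{eq:agd}
P(x^+)\le P(u)+2L\norm{u-x}^2/N^2\qquad\text{for all }u\in\mathcal D.
\end{equation}
The method stores $O(1)$ vectors, and each step evaluates one gradient at a point of $\mathcal D$.

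The second concerns the augmented Lagrangian \cite{Rock} with bounded multipliers,
\begin{equation}\label{eq:P}
P_\nu(u)=\max_{\xi\in\Ball(\gamma,s)}\Big\{q(\xi,u)-\frac\nu2\norm{\xi-\gamma}^2\Big\}.
\end{equation}
For $\nu>0$, the maximizer $\xi(u)$ is the projection of $\gamma+h(u)/\nu$ onto $\Ball(\gamma,s)$, and $\nabla P_\nu(u)=\nabla_2q(\xi(u),u)$. If (R1) holds on $\mathcal D$ for all multipliers in $\Ball(\gamma,s)$, then $\xi(\cdot)$ is $(\beta/\nu)$-Lipschitz. Hence $P_\nu$ is convex and $(\ell+\beta^2/\nu)$-smooth on $\mathcal D$.

\subsection{One round of the augmented Lagrangian method}

Given $(\alpha,\ell,\sigma,\beta)$ and a radius $R>0$, set
\[
\nu=\frac{\sigma^2}{8\ell},\qquad s=R\sqrt{\frac\alpha{4\nu}},\qquad N=\Big\lceil68\sqrt{\frac\ell\alpha}\,\frac\beta\sigma\Big\rceil.
\]
A \emph{round} from $(x,\gamma)$ runs $N$ steps of AGD on $P_\nu$ over $\Ball(x,R)$, starting at $x$, with $L=9\ell\beta^2/\sigma^2\ge\ell+\beta^2/\nu$. It returns $x^+$ and $\gamma^+=\xi(x^+)$.

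\begin{lemma}\label{lem:round}
Let $q$ be $(\alpha,\ell,\sigma,\beta)$-regular, with $\Ball(x,R)\subseteq\cB_p$ and $\Ball(\gamma,s)\subseteq\cB_d$. If $\dist(x,\cX)\le R/2$ and $\dist(\gamma,\Gamma)\le s/2$, then $\dist(x^+,\cX)\le R/4$ and $\dist(\gamma^+,\Gamma)\le s/4$.
\end{lemma}

\begin{proof}
Let $\bar x$ and $\bar\gamma$ be the projections of $x$ and $\gamma$ onto $\cX$ and $\Gamma$, and put $b=\gamma-\bar\gamma$. By (R3), there is $w$ with $h'(\bar x)w=-\nu b$ and $\norm w\le\nu s/(2\sigma)$. Then
\[
\frac\ell2\norm w^2\le\frac{\nu s^2}{64}=\frac{\alpha R^2}{256}.
\]
Since $\alpha\le\ell$, the point $u=\bar x+w$ lies in $\Ball(x,R)$. For each $\xi\in\Ball(\gamma,s)$, smoothness and \eqref{eq:basic} give
\[
q(\xi,u)-\frac\nu2\norm{\xi-\gamma}^2\le q^*-\nu\ip{\xi-\bar\gamma,b}-\frac\nu2\norm{\xi-\bar\gamma-b}^2+\frac\ell2\norm w^2
\le q^*-\frac\nu2\norm b^2+\frac{\nu s^2}{64}.
\]
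The choice of $N$ gives $2LR^2/N^2\le\alpha R^2/256$. By \eqref{eq:agd},
\[
P_\nu(x^+)\le q^*-\frac\nu2\norm b^2+\frac{\nu s^2}{32}.
\]
The expression maximized in \eqref{eq:P} is $\nu$-strongly concave in $\xi$, so
\[
P_\nu(x^+)\ge q(\bar\gamma,x^+)-\frac\nu2\norm b^2+\frac\nu2\norm{\gamma^+-\bar\gamma}^2.
\]
Together these give
\[
\big(q(\bar\gamma,x^+)-q^*\big)+\frac\nu2\norm{\gamma^+-\bar\gamma}^2\le\frac{\nu s^2}{32}.
\]
Both terms on the left are nonnegative, so $\norm{\gamma^+-\bar\gamma}\le s/4$. Hence $\gamma^+$ is interior to $\Ball(\gamma,s)$, and $h(x^+)=\nu(\gamma^+-\gamma)$. Now (R4) gives
\[
\alpha\dist(x^+,\cX)^2\le\frac{\nu s^2}{32}+\frac{\ell\nu^2s^2}{\sigma^2}\le\frac{\nu s^2}4=\frac{\alpha R^2}{16}.\qedhere
\]
\end{proof}

\subsection{Learning the parameters}

The distances in Lemma~\ref{lem:round} cannot be observed. We monitor instead the residual
\[
\res(x,\gamma)=\norm{h(x)}+\norm{\nabla_2q(\gamma,x)}.
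\]
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:eb}
Let $\Omega\ge2$, and let $q$ be regular with all four constants in $[1/\Omega,\Omega]$. Suppose that $(x,\gamma)$ and its projection onto $\cX\times\Gamma$ both lie in $\cB_p\times\cB_d$. Then
\[
\Omega^{-2}\res(x,\gamma)\le\dist(x,\cX)+\dist(\gamma,\Gamma)\le\Omega^8\res(x,\gamma).
\]
\end{lemma}

\begin{algorithm}[ht]
\caption{Refine}\label{alg:refine}
Given $q$, a point $(x,\gamma)=(x_0,\gamma_0)$, a power of two $\Omega\ge2$, and $\epsilon'\in(0,1/2]$
\begin{enumerate}[nosep]
\item Order the quadruples $(\alpha,\ell,\sigma,\beta)$ of powers of two in $[1/\Omega,\Omega]$, with $\alpha\le\ell$ and $\sigma\le\beta$, by nondecreasing $N$. Start with the first.
\item While $\res(x,\gamma)>\epsilon'$
\begin{enumerate}[nosep]
\item Make a \emph{pass}: from $(x,\gamma)$, run $17\log_2\Omega$ consecutive rounds with the current quadruple and radii $R_i=2^{-i}\Omega^{11}\res(x,\gamma)$, $i=0,1,\dots$
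\item If the residual has dropped by a factor of at least $\Omega$, move to the new point. Otherwise keep $(x,\gamma)$ and take the next quadruple. Fail if none is left.
\end{enumerate}
\item Return $(x,\gamma)$.
\end{enumerate}
\end{algorithm}

The quadruples can be enumerated with $O(1)$ counters, so the list need not be stored.

\begin{theorem}\label{thm:refine}
Suppose $\varrho\le1$ and $\res(x_0,\gamma_0)\le\Omega^{-17}\varrho$. Then Refine stays in $\cB_p\times\cB_d$ and halts after
\[
O\big(\bar N(\log(1/\epsilon')+\log^5\Omega)\big)
\]
evaluations of $h$ and $\nabla_2q$, where $\bar N=O(\Omega^3)$ is the largest round length used. If $q$ is $(\alpha,\ell,\sigma,\beta)$-regular with constants in $[1/\Omega,\Omega]$, then Refine does not fail and $\bar N=O(\sqrt{\ell/\alpha}\,\beta/\sigma)$.
\end{theorem}

\begin{proof}
Write $\res_0=\res(x_0,\gamma_0)$. Every quadruple has $s/R=\sqrt{2\alpha\ell}/\sigma\in[\Omega^{-2},\Omega^3]$. So a pass from a point with residual $\zeta$ uses only balls within $2\Omega^{14}\zeta$ of that point. Accepted residuals decrease geometrically. Hence all balls lie within $4\Omega^{14}\res_0\le\Omega^{16}\res_0\le\varrho$ of $x_0$ or $\gamma_0$.

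A pass costs $O(\bar N\log\Omega)$ evaluations. At most $1+\log(1/\epsilon')/\log\Omega$ passes are accepted, and $O(\log^4\Omega)$ are rejected. This proves the first claim.

Now let $q$ be regular. Round $\alpha,\sigma$ down and $\ell,\beta$ up to powers of two. This preserves regularity and changes $N$ by a bounded factor. It suffices to show that a pass with this quadruple is never rejected.

By Lemma~\ref{lem:eb}, $x_0$ and $\gamma_0$ are within $\Omega^8\res_0$ of $\cX$ and $\Gamma$. The projections of all later points are therefore within $(\Omega^{16}+\Omega^8)\res_0\le\varrho$ of $x_0$ and $\gamma_0$. So Lemma~\ref{lem:eb} applies throughout.

At the start of a pass with residual $\zeta$, both distances are at most $\Omega^8\zeta\le\min\{R_0,s_0\}/2$. Lemma~\ref{lem:round} then applies inductively. After $t=17\log_2\Omega$ rounds, the two distances sum to at most $(R_t+s_t)/2\le2^{-t}\Omega^{14}\zeta$. The new residual is at most $2^{-t}\Omega^{16}\zeta=\zeta/\Omega$.
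\end{proof}

\section{Solving strictly complementary SDPs}\label{sec:solve}

\subsection{Constructing certificates}

We need two standard randomized subroutines; compare \cite{KW,MM}. Proofs are included in Appendix~\ref{app}.

\begin{lemma}\label{lem:spec}
Let $S$ be a symmetric operator on a space of dimension at most $n$, and let $\delta'\in(0,1/2]$.
\begin{enumerate}[label=(\alph*),nosep]
\item Given $H\ge\norm S_2$ and $\eta\in(0,H]$, one can use $O(\frac H\eta\log\frac{nH}{\eta\delta'})$ products of $S$ with $j$-column matrices to find $Q$ with $j$ orthonormal columns. With probability at least $1-\delta'$, it satisfies $\tr(Q^\top SQ)\le\sum_{i\le j}\lambda_i(S)+2j\eta$.
\item Given $0<a\le b$, there is a test $\mathrm{Test}(S;a,b)$ that uses $O(\frac ba\log\frac n{\delta'})$ products. It always passes if $aI\preceq S\preceq bI$. It passes with probability at most $\delta'$ unless $\frac a2I\preceq S\preceq(b+\frac a2)I$.
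\end{enumerate}
Both use storage $O(nj)$, with $j=1$ in (b).
\end{lemma}

A \emph{guess} consists of $j\in[r]$ and powers of two $\hat\mu_p\le\hat L_p$ and $\hat\mu_d\le\hat L_d$ in $[1/\Theta,\Theta]$. It is \emph{correct} if $j=k$, if $\hat\mu_p,\hat\mu_d$ are $\mu_p,\mu_d$ rounded down, and if $\hat L_p,\hat L_d$ are $L_p,L_d$ rounded up. When $\Theta\ge\Theta_*$, a correct guess exists.

\begin{lemma}\label{lem:cand}
There is a procedure that takes a guess and makes $\lesssim\log(n/\delta)$ calls in storage $O(m+nr)$. It either rejects the guess or returns a triple $(U,Z_0,\gamma_0)$. Outside an event of probability at most $\delta\Theta^{-10}$:
\begin{enumerate}[label=(\alph*),nosep]
\item any returned triple is a $\tau$-certificate with the guessed bounds;
\item if $\Theta\ge\Theta_*$ and the guess is correct, it is not rejected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=\Theta^{-c_3}$. Writing $\lambda_i=\lambda_i(M(\gamma))$, define the convex function
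\[
\phi(\gamma)=-d^\top\gamma+2\Theta^2[-\lambda_1]_++\Big[\hat\mu_d-\sum_{i\le j+1}\lambda_i\Big]_++[\lambda_n-\hat L_d]_+.
\]
The procedure has four steps.
\begin{enumerate}[nosep]
\item Minimize $\phi$ over $\Ball(0,\Theta)$ to accuracy $\eta$. Call the result $\gamma_0$, and put $M=M(\gamma_0)$.
\item Find $U$ with $j$ orthonormal columns and $\tr(U^\top MU)\le\sum_{i\le j}\lambda_i(M)+\eta$.
\item Minimize $\norm{\cA(UZU^\top)+d}^2$ over $\frac12\hat\mu_pI\preceq Z\preceq\hat L_pI$ to accuracy $\eta$. Call the result $Z_0$.
\item Return the triple if (C3) holds and $\mathrm{Test}(M_W;\frac12\hat\mu_d,2\hat L_d)$ passes. Otherwise reject.
\end{enumerate}

Suppose first that $\Theta\ge\Theta_*$. Then $\norm d\lesssim1$, and $\norm{M(\gamma)}_2\lesssim1$ on $\Ball(0,\Theta)$. At any $\gamma$ in this ball, Lemma~\ref{lem:spec}(a) applied to $\pm M(\gamma)$ gives approximate eigenvectors. They define an affine minorant of $\phi$ that has slope $\lesssim1$ and is within $\eta/2$ of $\phi$ at $\gamma$. The projected subgradient method with averaging therefore completes step 1 in $\lesssim\eta^{-2}$ iterations. Step 2 is Lemma~\ref{lem:spec}(a). Step 3 takes $\lesssim\eta^{-1}$ projected gradient steps. We give each randomized subroutine failure probability $\delta\Theta^{-C}$, with $C$ large enough for a union bound.

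All step sizes and iteration counts depend only on $\Theta$, $n$, $\delta$ and the guess. We use the same ones when $\Theta<\Theta_*$, and reject if a step breaks down. The constraints $\norm{\gamma_0}\le\Theta$ and (C1) hold by construction, so step 4 ensures (a) in every case.

We now prove (b). Since $\tr Y^*\le\Theta^2$, identity \eqref{eq:gap} gives
\[
\phi(\gamma)+\Opt\ge\Theta^2[-\lambda_1]_++\Big[\hat\mu_d-\sum_{i\le k+1}\lambda_i\Big]_++[\lambda_n-\hat L_d]_+.
\]
It also gives $\phi(\gamma)+\Opt\ge\ip{M(\gamma),Y^*}$. On the other hand, $\phi(\gamma^*)=-\Opt$. So at $\gamma_0$,
\[
M+\eta I\succeq0,\qquad\ip{M,Y^*}\le\eta,\qquad\sum_{i\le k+1}\lambda_i\ge\hat\mu_d-\eta,\qquad\lambda_n\le\hat L_d+\eta.
\]
The first two relations give $\tr(\Pi_V(M+\eta I))\lesssim\eta$. Hence $\sum_{i\le k}(\lambda_i+\eta)\lesssim\eta$, and step 2 gives $\tr(U^\top(M+\eta I)U)\lesssim\eta$. It follows that $\norm{MU}_F\lesssim\sqrt\eta$. For large $c_3$ we also get $\lambda_{k+1}\ge\frac34\hat\mu_d$ and $\lambda_n\le2\hat L_d$.

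Let $\Pi$ be the spectral projector of $M$ for its $k$ smallest eigenvalues. Then $M+\eta I\succeq\frac34\hat\mu_d(I-\Pi)$. For $\Pi'\in\{\Pi_V,UU^\top\}$, this gives
\[
\norm{\Pi'-\Pi}_F^2=2\tr(\Pi'(I-\Pi))\lesssim\eta.
\]
For large $c_3$, there are two consequences. First, $M_W\succeq\frac12\hat\mu_dI$, so the test passes. Second, $Z=U^\top Y^*U$ is feasible in step 3 and satisfies $\norm{UZU^\top-Y^*}_*\lesssim\sqrt\eta$. The left side of (C3) is therefore $\lesssim\sqrt\eta$, which is at most $\tau$ for large $c_3$.
\end{proof}

\subsection{Putting the pieces together}

Algorithm~\ref{alg:main} tries every guess and refines the best-conditioned certificate that it finds. It starts with a value of $\Theta$ that grows with $\log(1/\epsilon)$. This keeps the cost of wrong values of $\Theta$ out of the leading term.

\begin{algorithm}[ht]
\caption{SchurSDP}\label{alg:main}
Given the oracle, $d$, $r$, and $\epsilon,\delta\in(0,1/2]$
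\begin{enumerate}[nosep]
\item Let $\Theta_0$ be the least power of two with $\Theta_0\ge\max\{2,r\}$ and $\Theta_0^{c_4}\log(n/\delta)\ge\log(1/\epsilon)$.
\item For $\Theta=\Theta_0,2\Theta_0,4\Theta_0,\dots$, run the following \emph{stage}. If a step fails, go to the next $\Theta$.
\begin{enumerate}[nosep]
\item Apply Lemma~\ref{lem:cand} to every guess. Among the returned triples, keep one with the least ratio $\hat L_p\hat L_d/(\hat\mu_p\hat\mu_d)$.
\item Run Refine from $(UZ_0U^\top,\gamma_0)$ with $\Omega=\Theta^{12}$ and $\epsilon'=\epsilon\Theta^{-6}$. Call the result $(D,\gamma)$.
\item If $\mathrm{Test}(M(\gamma)_W;\frac1{8\Theta},4\Theta)$ passes, with $\delta'=\delta\Theta^{-10}$, output $\gamma$ and $Y(D)=BZB^\top$ in factored form.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:main}
Suppose Assumption~\ref{as:sc} holds. Let $\kappa$, $\chi$ and $\Theta_*$ come from any regularity parameters of any strictly complementary pair. SchurSDP uses storage $O(m+nr)$. With probability at least $1-\delta$, it outputs an $\epsilon$-KKT pair after
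\[
O\big(\sqrt{\kappa\chi}\,\log(1/\epsilon)\big)+\Theta_*^{O(1)}\log(n/\delta)
\]
calls. Both implied constants are absolute.
\end{theorem}

\begin{proof}
At most two triples are stored at a time, and each subroutine uses storage $O(m+nr)$. A stage has at most $r(2\log_2\Theta+1)^4\le\Theta^8$ guesses. So its subroutines fail with total probability at most $\delta/\Theta$. These bounds sum to at most $\delta$ over all stages. Assume from now on that no subroutine fails.

\emph{Refine can be started.}
Since $Y'(D_0)$ is the identity on $\cT_U$, (C3) gives $\res(D_0,\gamma_0)\le2\tau\le\Omega^{-17}\varrho$. Thus the first part of Theorem~\ref{thm:refine} applies in every stage, and so does \eqref{eq:ball}.

\emph{Any output is $\epsilon$-KKT.}
Write $M=M(\gamma)$ and $Y=Y(D)$. Let $M_1$ be the projection of $M$ onto $\cT_B$. By Lemma~\ref{lem:chart}(b), $\norm{M_1}_F\le\norm{\nabla_2q(\gamma,D)}_F\le\epsilon'$. The final test gives $M_W\succeq I/(16\Theta)\succeq\epsilon'I$. So $M-M_1$ is positive semidefinite on $W$, and it annihilates $\range B$, which is a complement of $W$. Therefore $M-M_1\succeq0$ and $M\succeq-\epsilon'I$. Also $\norm{h(D)}\le\epsilon'$. Since $Y\in\cT_B$,
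\[
|\ip{M_\obj,Y}-d^\top\gamma|=|\ip{M_1,Y}-\gamma^\top h(D)|\le\epsilon'(\norm Y_F+\norm\gamma)\le\epsilon.
\]

\emph{A stage with $\Theta\ge\Theta_*$ produces an output.}
The correct guess is not rejected. So the triple that is kept has ratio at most $16L_pL_d/(\mu_p\mu_d)$. By Theorem~\ref{thm:reg}, $q$ is regular with $\ell/\alpha=O(\kappa)$ and $\beta/\sigma=2\sqrt\chi$, and its constants lie in $[\Theta^{-12},\Theta^{12}]$. By Theorem~\ref{thm:refine}, Refine succeeds with $\bar N=O(\sqrt{\kappa\chi})$. The final test passes by \eqref{eq:MW}.

\emph{The number of calls.}
By Lemma~\ref{lem:cand} and Theorem~\ref{thm:refine}, we can fix $c_4$ so that every stage makes at most
\[
\Theta^{c_4}\log(n/\delta)+O(\bar N\log(1/\epsilon))
\]
calls, with $\bar N\le\Theta^{c_4}$.

Suppose $\Theta_0\ge\Theta_*$. Then there is only one stage, and $\bar N=O(\sqrt{\kappa\chi})$. By the minimality of $\Theta_0$, either $\Theta_0\le2\Theta_*$ or $\Theta_0^{c_4}\log(n/\delta)\le2^{c_4}\log(1/\epsilon)$. The claimed bound holds in both cases.

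Suppose instead that $\Theta_0<\Theta_*$. Then $\log(1/\epsilon)\le\Theta_*^{c_4}\log(n/\delta)$, and the algorithm stops at some $\Theta<2\Theta_*$. The total is $\Theta_*^{O(1)}\log(n/\delta)$.
\end{proof}

\subsection{Exact QMP-like SDPs}

We now adopt the hypotheses and notation of \cite{WK}. Let $W$ be a known subspace of dimension $n-k$, and suppose $Z^*=Y^*_{W^\perp}\succ0$ is known. In the splitting $W\oplus W^\perp$, put
\[
Y(X)=\begin{pmatrix}X\\(Z^*)^{1/2}\end{pmatrix}\begin{pmatrix}X\\(Z^*)^{1/2}\end{pmatrix}^{\!\top},
\]
so that $Y^*=Y(X^*)$ for some $X^*$. The constraint functions take the form
\[
h_i(X)=\ip{M_i,Y(X)}+d_i=\tfrac12\tr(X^\top A_iX)+\ip{B_i,X}+\text{const}.
\]
The function $q(\gamma,X)=\ip{M_\obj,Y(X)}+\gamma^\top h(X)$ is quadratic in $X$, with Hessian $A(\gamma)=2M(\gamma)_W$.

\begin{assumption}[{\cite[Assumptions 1, 2 and 5]{WK}}]\label{as:qmp}
Assumption~\ref{as:sc} holds with $r=k$, and $W$ and $Z^*$ are known. So are numbers $0<\hat\mu\le\hat L$, $\hat R_p\ge1$, $\hat R_d\ge1$ and $\hat\rho\ge\hat\mu/\hat R_d$ such that
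\[
\hat\mu I\preceq A(\gamma^*)\preceq\hat LI,\qquad\norm{X^*}_F\le\hat R_p,\qquad\norm{\gamma^*}\le\hat R_d,
\]
and such that $\norm{\sum_i\gamma_iA_i}_2\le\hat\rho$ and $\norm{\sum_i\gamma_iB_i}_F\le\hat\rho\hat R_p$ for all unit vectors $\gamma$.
\end{assumption}

Put $\hat\kappa=\hat L/\hat\mu$ and $\Lambda=9\hat\rho\hat R_p^2\hat R_d/\epsilon$. As in \cite{WK}, the dual estimates below and the extreme eigenvalues of their Hessians are not charged to the algorithm.

\begin{theorem}\label{thm:qmp}
Suppose Assumption~\ref{as:qmp} holds and $\Lambda\ge1$. Let $\gamma^{(1)},\gamma^{(2)},\dots$ satisfy $\norm{\gamma^{(i)}-\gamma^*}\le\hat\mu/(4\hat\rho)$ for all $i\ge T$. There is a deterministic method with storage $O(m+nk)$ that reads at most $2T$ of these estimates and outputs an $\epsilon$-optimal, $\epsilon$-feasible matrix after
\[
O\Big(\big(\sqrt{\hat\kappa}\,\log(2\Lambda)+\sqrt\Lambda\big)\log(2T)\Big)\quad\text{calls}.
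\]
\end{theorem}

\begin{proof}
As in \cite{WK}, we try $\gamma=\gamma^{(i)}$ for $i=1,2,4,\dots$. We skip $i$ unless $\norm\gamma\le2\hat R_d$ and $\frac34\hat\mu I\preceq A(\gamma)\preceq\frac54\hat LI$. No index $i\ge T$ is skipped.

Let $s=\hat\mu/(2\hat\rho)$. Consider the functions $P_\nu$ of \eqref{eq:P}, for $\nu\ge0$, on the ball $\mathcal D=\Ball(0,\hat R_p)$. On $\Ball(\gamma,s)$ we have $\frac14\hat\mu I\preceq A\preceq2\hat LI$, and on $\mathcal D$ we have $\norm{h'}\le2\hat\rho\hat R_p$. So each $P_\nu$ is $(\hat\mu/4)$-strongly convex. Let $X(\nu)$ be its minimizer on $\mathcal D$. For $\nu_t=2^{-t}\hat\mu\hat R_p^2/s^2$, the function $P_{\nu_t}$ is $(2\hat\kappa+2^t)\hat\mu$-smooth.

Set $X_0=0$. For $t=0,\dots,\bar t$, with $\bar t=\lceil\log_2(2\Lambda)\rceil$, obtain $X_{t+1}$ from $X_t$ by $\lceil8(2\hat\kappa+2^t)^{1/2}\rceil$ steps of AGD on $P_{\nu_t}$. The total is $O(\sqrt{\hat\kappa}\log(2\Lambda)+\sqrt\Lambda)$ steps. We claim that
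\[
\norm{X_t-X(\nu_t)}_F^2\le32\nu_ts^2/\hat\mu.
\]
This holds for $t=0$. If it holds for $t$, then \eqref{eq:agd} shows that $X_{t+1}$ is $\nu_ts^2$-optimal for $P_{\nu_t}$. For $0\le\nu\le\nu_t$ we have $P_{\nu_t}\le P_\nu\le P_{\nu_t}+\nu_ts^2/2$. So $X_{t+1}$ is $\frac32\nu_ts^2$-optimal for $P_\nu$. Taking $\nu=\nu_{t+1}$ and using strong convexity proves the claim for $t+1$.

Now take $t=\bar t$ and $\nu=0$. Since $P_0(X^*)=\Opt$, the last iterate $X$ satisfies
\[
P_0(X)\le\Opt+\frac{s\epsilon}{6\hat R_d}\le\Opt+\frac\epsilon{12}.
\]
We output $Y(X)$ if $\norm{h(X)}\le\epsilon/(3\hat R_d)$. In that case $Y(X)$ is $\epsilon$-feasible, and
\[
\ip{M_\obj,Y(X)}\le P_0(X)+\norm\gamma\norm{h(X)}\le\Opt+\epsilon.
\]
If $i\ge T$, then $\Ball(\gamma^*,s/2)\subseteq\Ball(\gamma,s)$. Hence
\[
P_0(X)\ge q(\gamma^*,X)+\tfrac s2\norm{h(X)}\ge\Opt+\tfrac s2\norm{h(X)}.
\]
So the output condition holds at the first such index.
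\end{proof}

The last display explains the gain over \cite{WK}. It bounds the infeasibility by the minimax gap itself, where strong convexity gives only its square root.

\section{Lower bounds}\label{sec:lower}

In this section, algorithms may be randomized and may use unlimited memory. A task \emph{needs $T$ calls} on a class of instances if every algorithm making fewer than $T$ calls succeeds with probability at most $1/10$ on some instance in the class. The dimensions are unrestricted.

\subsection{Hiding an instance}

Let $A\in\Sym^N$, $G\in\R^{N'\times N}$ and $b\in\R^N$. Let $(\cF_t)_{t\ge0}$ and $(\cF_t')_{t\ge0}$ be nondecreasing sequences of subspaces of $\R^N$ and $\R^{N'}$ with
\begin{equation}\label{eq:flag}
b\in\cF_0,\qquad A\cF_t+G^\top\cF_t'\subseteq\cF_{t+1},\qquad G\cF_t\subseteq\cF_{t+1}'.
\end{equation}
For a large integer $L$, draw independent Haar orthogonal matrices $O$ and $O'$, and put
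\[
\tilde A=O(A\otimes I_L)O^\top,\qquad\tilde G=O'(G\otimes I_L)O^\top,\qquad\tilde b=O(b\otimes e_1).
\]
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:hide}
Fix $T$ and $w$, and let $L$ be large enough. Suppose an algorithm is given $\tilde b$, makes $T$ adaptive batches of at most $w$ products with $\tilde A,\tilde G,\tilde G^\top$, and outputs $\hat x\in\R^{NL}$ and $\hat\gamma\in\R^{N'L}$. With probability at least $9/10$, there is a unit vector $e\in\R^L$ with
\[
e^\top e_1\ge\tfrac12,\qquad(I\otimes e^\top)O^\top\hat x\in\cF_T,\qquad(I\otimes e^\top)O'^\top\hat\gamma\in\cF_T'.
\]
\end{lemma}

In each SDP below, one oracle call can be simulated by one batch with $w=O(r)$.

\subsection{Hard instances}

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following hold for every $r\ge1$, on instances with $\rank Y^*=1$.
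\begin{enumerate}[label=(\alph*)]
\item Let $\kappa_0,\chi_0\ge C$ and $\epsilon\le(\kappa_0\chi_0)^{-C}$. Consider instances satisfying Assumption~\ref{as:sc} with $\kappa\le\kappa_0$, $\chi\le\chi_0$ and $\Theta_*\le\max\{r,C\kappa_0\chi_0\}$. Finding an $\epsilon$-optimal, $\epsilon$-feasible matrix needs $c\sqrt{\kappa_0\chi_0}\log(1/\epsilon)$ calls. So does finding an $\epsilon$-KKT pair.

\item Let $\hat\kappa\ge3$ and $\epsilon\le c$. Consider instances satisfying Assumption~\ref{as:qmp} with $(\hat\mu,\hat L,\hat\rho,\hat R_p,\hat R_d)=(2,2\hat\kappa,4,1,1)$, for which $0$ is within $\hat\mu/(4\hat\rho)$ of $\gamma^*$. Finding an $\epsilon$-optimal, $\epsilon$-feasible matrix needs $c(\sqrt{\hat\kappa}\log\Lambda+\sqrt\Lambda)$ calls.

\item Let $N\ge1$ be an integer. On instances satisfying Assumption~\ref{as:sc} with $\kappa=\chi=1$ and $\Theta_*\le\max\{r,4N\}$, finding a $\frac12$-KKT pair needs $N$ calls.

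\item Let $\epsilon\le c$. Consider instances with attained strong duality in which every primal solution has rank at most $1$ and the unique optimal slack has corank $2$. Finding an $\epsilon$-KKT pair needs $c\epsilon^{-1/4}$ calls, even if Definition~\ref{def:param} is satisfied with $\kappa=\chi=1$ and $\Theta_*\le\max\{r,3\}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (b)]
\emph{A quadratic program.}
Fix $H\ge1$, an integer $p\ge1$, and a large integer $J$. Split $\R^{3pJ}$ into $J$ blocks of length $3p$. Let $G$ take the differences of consecutive coordinates within each block. Its nonzero singular values lie in $[2/(3p),2]$. Let $a_j$ and $z_j$ be the normalized indicator vectors of the first and last thirds of block $j$. Define $\omega\in(0,1)$ by $\omega+\omega^{-1}=2+3/H$, so that $\log(1/\omega)\le\sqrt{3/H}$. Put
\[
x^\top Ax=\norm x^2+H\Big[(a_1^\top x)^2+\sum_{j<J}\big((z_j-a_{j+1})^\top x\big)^2+(1-\omega)(z_J^\top x)^2\Big],\qquad b=Ht_0a_1,
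\]
where $t_0>0$ is a scale factor. Then $I\preceq A\preceq(1+2H)I$.

Let $x^*$ minimize $x^\top Ax-2b^\top x$ on $\ker G$. Its entries in block $j$ have a common value $t_j/\sqrt p$. With the convention $t_{J+1}=\omega t_J$, stationarity reads
\[
3t_j+H(2t_j-t_{j-1}-t_{j+1})=0\qquad(j\in[J]).
\]
So $t_j=t_0\omega^j$. The equation for $j=1$ gives $\norm b\le5Ht_1\le3H\norm{x^*}$. The least-norm solution $\gamma^*$ of $Ax^*+G^\top\gamma^*=b$ therefore has $\norm{\gamma^*}\le9Hp\norm{x^*}$. We will always scale so that $\norm{x^*}\le1$.

Give coordinate $i$ of block $j$ the level $(j-1)p+\min\{[i-p]_+,p\}$. Give each row of $G$ the smaller level of its two coordinates. The matrix $A$ couples only coordinates of equal level, and a row of $G$ joins levels that differ by at most one. So \eqref{eq:flag} holds when $\cF_t$ and $\cF_t'$ are spanned by the coordinates and rows of level at most $t$. Vectors in $\cF_T$ vanish on the blocks $j>T/p+1$. For $J$ large in terms of $T$ and $H$,
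\begin{equation}\label{eq:tail}
\dist(x^*,\cF_T)^2\ge\tfrac12\omega^{2(T/p+1)}\norm{x^*}^2.
\end{equation}

\emph{The SDP.}
Let $\tilde x=O(x^*\otimes e_1)$. Take the SDP with dual objective $-t$ and slack
\[
M(\gamma,t)=\begin{pmatrix}\tilde A&\tilde G^\top\gamma-\tilde b\\(\tilde G^\top\gamma-\tilde b)^\top&x^{*\top}Ax^*+t\end{pmatrix}.
\]
A strictly complementary pair is given by $Y^*=vv^\top$ with $v=(\tilde x;1)$ and the multiplier $(O'(\gamma^*\otimes e_1),0)$. The optimal slack is $M^*=(I,\,-\tilde x)^\top\tilde A\,(I,\,-\tilde x)$, whose nonzero eigenvalues lie in $[1,2+4H]$.

An element $D=vu^\top+uv^\top$ of $\cT$, with $u=(u';u_n)$, has $\cA(D)=(2\tilde Gu',2u_n)$ and $\sqrt2\norm u\le\norm D_F\le2\sqrt2\norm u$. So we may take $1/\sigma=O(p)$ and $\bar\sigma=O(1)$. If $\cA(D)=0$, then $u_n=0$, and so $(v^\top u)^2\le\frac12\norm v^2\norm u^2$. This gives $\norm{D^\off}_F^2\ge\frac13\norm D_F^2$, so we may take $\theta=1/2$. In all,
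\[
\kappa=8(1+2H),\qquad\chi=O(p^2),\qquad\Theta_*\le\max\{r,O(Hp)\}.
\]

\emph{The number of calls.}
Suppose an algorithm makes $T$ calls and outputs an $\epsilon$-optimal, $\epsilon$-feasible $Y$, where $\epsilon\le1/2$. Then $Y_{nn}\ge1/2$. Write the last column of $Y$ as $Y_{nn}(\hat x;1)$. Since $Y\succeq Y_{nn}(\hat x;1)(\hat x;1)^\top$,
\[
\tfrac12\norm{\hat x-\tilde x}^2\le\ip{M^*,Y}\le(1+\norm{\gamma^*})\epsilon.
\]
On the event of Lemma~\ref{lem:hide}, $\norm{\hat x-\tilde x}\ge\frac12\dist(x^*,\cF_T)$. With \eqref{eq:tail}, success on this event requires
\begin{equation}\label{eq:T}
T\ge p\Big(\sqrt{\frac H{12}}\,\log\frac{\norm{x^*}^2}{16(1+\norm{\gamma^*})\epsilon}-1\Big).
\end{equation}
For smaller $T$, the success probability averaged over $O$ and $O'$ is at most $1/10$. It is therefore at most $1/10$ on some instance.

For (a), take $\norm{x^*}=1$, and let $H$ and $p$ be small constant multiples of $\kappa_0$ and $\sqrt{\chi_0}$. The statement about KKT pairs follows because $\tr Y^*=2$.

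For (b), Assumption~\ref{as:qmp} holds with the stated constants when $1+2H\le\hat\kappa$ and $\norm{\gamma^*}\le1/8$. Here $\Lambda=36/\epsilon$. We use two instances.

In the first, take $H=1$ and $\norm{x^*}=1/(72p)$, with $p$ a small constant multiple of $\epsilon^{-1/2}$. Then $\norm{\gamma^*}\le1/8$, and \eqref{eq:T} gives $T\ge p$.

In the second, take $H=(\hat\kappa-1)/2$, $p=1$ and $\norm{x^*}=1$. Compress $A$ and $b$ to $\ker G$, and discard $G$. The compressed matrix is tridiagonal in the basis of normalized block indicators. Let $\cF_t$ be spanned by the first $t+1$ of these. Then \eqref{eq:flag}, \eqref{eq:tail} and \eqref{eq:T} hold with $\gamma^*=0$, and we obtain a constant multiple of $\sqrt{\hat\kappa}\log\Lambda$. The larger of the two bounds proves (b).
\end{proof}

\begin{proof}[Proof of (c) and (d)]
Let $A=I_N$, $b=b_0e_1$ and $G^\top\gamma=(\gamma_1,\gamma_2-\gamma_1,\dots,\gamma_N-\gamma_{N-1})$. Condition \eqref{eq:flag} holds with $\cF_t$ spanned by the first $t+1$ coordinates and $\cF_t'$ by the first $t$. Put $g(\gamma)=\tilde G^\top\gamma-\tilde b$. This map has a unique zero, whose norm is $b_0\sqrt N$.

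If $T<N$ and $\gamma\in\cF_T'$, then the entries of $G^\top\gamma$ sum to zero. So on the event of Lemma~\ref{lem:hide}, an algorithm making fewer than $N$ calls outputs $\hat\gamma$ with
\begin{equation}\label{eq:g}
\norm{g(\hat\gamma)}\ge\frac{b_0}{2\sqrt N}.
\end{equation}

For (c), take $b_0=4\sqrt N$, the dual objective $-t$, and
\[
M(\gamma,t)=(t)\oplus\begin{pmatrix}I&g(\gamma)\\g(\gamma)^\top&1\end{pmatrix}.
\]
The matrix $Y^*=e_1e_1^\top$ and the slack $0\oplus I$ are strictly complementary. On $\cT$, the constraint map reduces to $D\mapsto D_{11}$. All parameters in Definition~\ref{def:param} equal $1$, except that $\rho=2$ and $\norm{\gamma^*}=4N$. By \eqref{eq:g}, the output slack has an eigenvalue at most $-1$, so the output is not $\frac12$-KKT.

For (d), take $b_0=1/\sqrt N$, $d=0$, and
\[
M(\gamma,t)=\begin{pmatrix}I&g(\gamma)\\g(\gamma)^\top&t\end{pmatrix}\oplus\begin{pmatrix}1&t\\t&0\end{pmatrix}.
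\]
Dual feasibility forces $t=0$ and then $g(\gamma)=0$. So the optimal slack is $I\oplus0\oplus1\oplus0$, and $\norm{\gamma^*}=1$. Complementarity and the constraint $Y_{n-2,n-2}+2Y_{n-1,n}=0$ show that the primal solutions are the nonnegative multiples of $Y^*=e_ne_n^\top$. On $\cT$, the constraint map reduces to $D\mapsto2D_{n-1,n}$. So we may take $\sigma=\bar\sigma=\sqrt2$, $\rho=3$, and all other parameters equal to $1$.

Suppose $M(\gamma,t)\succeq-\epsilon I$ with $\epsilon\le1$. The second block gives $|t|\le\sqrt{2\epsilon}$. The first block then gives $\norm{g(\gamma)}^2\le(1+\epsilon)(t+\epsilon)\le5\sqrt\epsilon$. This contradicts \eqref{eq:g} when $N<\epsilon^{-1/4}/\sqrt{20}$.
\end{proof}

\section{Conclusions, limitations and future directions}\label{sec:concl}

Strict complementarity and a bound on the rank are enough for a linear rate in storage $O(m+nr)$. In the worst case over instances with given $\kappa$ and $\chi$, the leading term of that rate cannot be improved, even with more memory. Three limitations remain.

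\paragraph{The additive term.}
Its exponent lies between $1$, by Theorem~\ref{thm:lower}(c), and a large constant that we have not optimized. We do not know the true exponent.

\paragraph{Primal solutions only.}
Parts (c) and (d) of Theorem~\ref{thm:lower} use the dual half of the KKT conditions. They do not rule out better guarantees when only a primal matrix is wanted.

\paragraph{Computation.}
Our results concern block oracle calls in exact arithmetic, and we report no experiments. The search over guesses was designed for the proof. A practical method would more likely apply the rounds of Section~\ref{sec:alg} to the output of an existing low-rank solver.

\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:primal}]
Let $Y_\perp=\Pi_{V^\perp}Y\Pi_{V^\perp}$, so that $\norm{Y_\perp}_F\le\norm{Y_\perp}_*=t$. Put $\Delta=Y-Y_\perp-Y^*\in\cT$. Then
\[
\norm{\cA(\Delta)}\le\norm{\cA(Y)+d}+\rho t,\qquad\norm{\Delta^\off}_F^2\le2\tr(\Pi_{V^\perp}Y^2)\le2t\norm Y_2.
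\]
Split $\Delta=\Delta_0+\Delta_1$ with $\Delta_0\in\cT\cap\ker\cA$ and $\norm{\Delta_1}_F\le\norm{\cA(\Delta)}/\sigma$. By the definition of $\theta$,
\[
\dist(\Delta,\cK)\le\norm{\Delta_1}_F+\frac{\norm{\Delta^\off}_F+\norm{\Delta_1}_F}\theta\le\frac{\norm{\Delta^\off}_F}\theta+\frac{2\norm{\cA(\Delta)}}{\sigma\theta}.
\]
Adding $\norm{Y_\perp}_F$ gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:eb}]
Let $(\bar x,\bar\gamma)$ be the projection. Put $u=\norm{x-\bar x}$, $v=\norm{\gamma-\bar\gamma}$ and $\zeta=\res(x,\gamma)$. By (R1) and \eqref{eq:basic}, $\zeta\le\beta u+\ell u+\beta v\le\Omega^2(u+v)$.

For the converse, (R3) and \eqref{eq:basic} give $\sigma v\le\norm{\nabla_2q(\gamma,\bar x)}\le\zeta+\ell u$. Hence $u+v\le\Omega\zeta+2\Omega^2u$. By convexity of $q(\gamma,\cdot)$,
\[
q(\bar\gamma,x)-q^*=q(\gamma,x)-q(\gamma,\bar x)+(\bar\gamma-\gamma)^\top h(x)\le\zeta(u+v).
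\]
So (R4) gives $u^2\le\Omega\zeta(u+v)+\Omega^4\zeta^2$. Combining these bounds,
\[
u+v\le3\Omega^4\zeta+2\sqrt{\Omega^5\zeta(u+v)}\le3\Omega^4\zeta+2\Omega^5\zeta+\tfrac12(u+v).
\]
Thus $u+v\le7\Omega^5\zeta\le\Omega^8\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
(a) Let $S'=2HI-S$, with eigenvalues $t_1\ge t_2\ge\cdots$ in $[H,3H]$. We analyze the method in an eigenbasis. Draw a standard Gaussian matrix $F$ with $j$ columns, and let $Q$ be an orthonormal basis for the range of $(S')^pF$. Let $F_1$ be the top $j\times j$ block of $F$. With probability at least $1-\delta'$, we have $\norm{FF_1^{-1}}_F\le(n/\delta')^{O(1)}$.

The range of $Q$ contains the vectors $w_i=t_i^{-p}(S')^pFF_1^{-1}e_i$ for $i\in[j]$. The first $j$ coordinates of $w_i$ are those of $e_i$. So a unit vector in the span of $w_1,\dots,w_i$ has a coefficient vector of norm at most $1$. Its component along eigenvalues below $t_i-\eta$ therefore has norm at most $(1-\eta/(3H))^p(n/\delta')^{O(1)}$.

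For $p$ of the stated size, the square of this norm is at most $\eta/(3H)$. The Rayleigh quotient of $S'$ is then at least $t_i-2\eta$ on this span. By the Courant--Fischer theorem, the $i$th largest eigenvalue of $Q^\top S'Q$ is at least $t_i-2\eta$. Summing over $i$ proves (a).

(b) Let $S'=S-\frac{a+b}2I$, and draw a uniform unit vector $g$. The test passes if $\norm{(S')^pg}\le(\frac{b-a}2)^p$. This always holds when $aI\preceq S\preceq bI$.

If the spectrum of $S$ is not contained in $[a/2,b+a/2]$, then $\norm{S'}_2>b/2$. With probability at least $1-\delta'$, the component of $g$ along a dominant eigenvector is at least $(\delta'/n)^{O(1)}$ in absolute value. Then $\norm{(S')^pg}\ge(b/2)^p(\delta'/n)^{O(1)}$. Since $(1-a/b)^p\le e^{-pa/b}$, the test fails for $p$ of the stated size.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Condition on the algorithm's random seed. Identify $\R^N\otimes\R^L$ with the $N\times L$ matrices, and do the same for $N'$. We reveal $O$ and $O'$ gradually.

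After $t$ batches, we will have a subspace $E\subseteq\R^L$, and we will have revealed the restrictions of $O$ and $O'$ to
\[
\cS=\R^N\otimes E+\cF_t\otimes e_1,\qquad\cS'=\R^{N'}\otimes E+\cF_t'\otimes e_1.
\]
We maintain two invariants. The revealed information determines everything the algorithm has seen. Given this information, $O$ and $O'$ are independent and uniform among the orthogonal maps with the revealed restrictions. Initially $E=\{0\}$, and $\tilde b$ is determined because $b\in\cF_0$.

Consider a query vector $v\in\R^{NL}$. Queries in $\R^{N'L}$ are treated in the same way. Let $v_\perp$ be the component of $v$ orthogonal to $O\cS$. If $v_\perp\ne0$, reveal $g=O^\top v_\perp$, whose direction is uniform in $\cS^\perp$. Add the rows of $g$ to $E$, and reveal $O$ and $O'$ on the enlarged subspaces. Now $v\in O\cS$.

After all queries of a batch have been processed, increase $t$ by one and reveal $O$ and $O'$ on the new subspaces. By \eqref{eq:flag}, the answers are now determined. Each step reveals images or preimages of vectors that were already determined, so conditional uniformity is preserved.

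Finally, process $\hat x$ and $\hat\gamma$ like queries, without increasing $t$. Let $e$ be the normalized projection of $e_1$ onto $E^\perp$. Since $O^\top\hat x\in\cS$ and $O'^\top\hat\gamma\in\cS'$, the two required inclusions hold. It remains to show that $e^\top e_1=\norm{\Pi_{E^\perp}e_1}\ge1/2$ with probability at least $9/10$.

The number of enlargements of $E$, and its final dimension, are bounded independently of $L$. At one enlargement, let $\hat e$ be the current normalized projection of $e_1$ onto $E^\perp$. Up to scaling, $g$ has the law of $g_0+y\hat e^\top$. Here $y$ is standard Gaussian in $\cF_t^\perp$, and the $N$ rows of $g_0$ are independent standard Gaussians in $(E+\R e_1)^\perp$.

Any unit vector in the row space of $g$ has inner product at most $\norm y/\sigma_{\min}(g_0)$ with $\hat e$. This ratio tends to zero in probability as $L\to\infty$, at a rate that does not depend on the algorithm. So each enlargement multiplies $\norm{\Pi_{E^\perp}e_1}$ by a factor that tends to $1$ in probability. The claim follows for large $L$.
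\end{proof}

\end{document}
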